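\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exm}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\dN}{\mathbb{N}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sA}{\mathsf{A}}

\begin{document}

\title[Signed Representing Measures]{An Elementary Construction of Signed Representing Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sA$ be a finitely generated commutative unital real algebra. K.~Schm\"udgen determined the closed sets $K$ of characters for which {\it every} linear functional on $\sA$ is given by a signed Radon measure on $K$. We give a short direct proof of his theorem. The measure is obtained as a series of point masses, and the only tool is the separation of a point from a convex set in finite dimensions.
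\end{abstract}

\maketitle

\section{Introduction}

By a theorem of R.~P.~Boas \cite{boas}, the moments of a {\it signed} measure on the half-line can be prescribed at will. G.~P\'olya \cite{polya} found that any unbounded sequence of points can carry such a measure. T.~Sherman \cite{sherman} passed to several variables, and A.~Dur\'an \cite{duran} obtained solutions with Schwartz densities. These results lead to the following question:\smallskip

{\it On which closed sets $K\subseteq\dR^d$ can all moments of a signed measure be prescribed arbitrarily?}\smallskip

K.~Schm\"udgen \cite[Theorem 2]{sch25} gave the complete answer, and he did so for all finitely generated commutative unital real algebras. His proof combines a theorem on the uniform topology of unbounded operator algebras \cite{sch80}, the duality theory of normal cones, and Haviland's theorem \cite{haviland}. A shorter proof, written for polynomial algebras, is due to A.~Debrouwere \cite[Section 2]{debrouwere}. He introduces a Fr\'echet space of rapidly decreasing measures and checks the hypotheses of Eidelheit's theorem on infinite systems of linear equations (\cite{eidelheit}, see \cite[Theorem 26.27]{mv}). In both proofs the existence of the measure comes from quoted results on infinite-dimensional locally convex spaces.

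The aim of this note is to prove Schm\"udgen's theorem, in its full generality, without such results. We exhaust the algebra by the finite-dimensional spaces that occur in the statement of the theorem. To pass from one space to the next we add finitely many point masses, and a hyperplane argument of a few lines shows that they can be taken small. A geometric series then finishes the proof. No topology on the algebra or on a space of measures is needed, and no representation theorem is used.

The underlying ideas are classical. Solving infinitely many linear equations by a series of small corrections is the principle behind the theorems of P\'olya and Eidelheit, and solving finitely many equations under a norm bound by separation goes back to E.~Helly \cite{helly}. That the two conditions of the theorem are detected by point measures is also used in \cite[Lemma 2.2]{debrouwere}. Our contribution is to carry out this scheme directly on the given spaces, where each step is finite-dimensional and the general theory can be dropped.

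Section \ref{prelim} fixes the notation and states the result (Theorem \ref{main1}). Section \ref{polyn} specializes it to polynomials. The proof consists of Lemma \ref{step} in Section \ref{prep} and the induction in Section \ref{proofmain}.

\section{Notation and Main Result}\label{prelim}

Let $\sA$ be a {\bf commutative unital real algebra with generators $a_1,\dots,a_d$}, where $d\in\dN_0$. We write $\hat{\sA}$ for the set of its {\it characters}, that is, of unital algebra homomorphisms $x:\sA\to\dR$, and $a(x)$ for the value of $x$ at $a\in\sA$. The map $x\mapsto(a_1(x),\dots,a_d(x))$ identifies $\hat{\sA}$ with a real algebraic subset of $\dR^d$, whose topology we use. Elements of $\sA$ then act as polynomial functions on $\hat{\sA}$.

\begin{dfn}
Let $K\subseteq\hat{\sA}$ be closed. A linear functional $L:\sA\to\dR$ has a \emph{signed representing measure supported by $K$} if there are positive Radon measures $\mu_1,\mu_2$ on $\hat{\sA}$, with supports in $K$, such that every $a\in\sA$ is integrable for both of them and
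\begin{align*}
L(a)=\int a\,d\mu_1-\int a\,d\mu_2 .
\end{align*}
\end{dfn}

A set $K\subseteq\hat{\sA}$ {\it separates the points of $\sA$} if $0$ is the only element of $\sA$ that vanishes on $K$. We put
\begin{align*}
w:=2(1+a_1^2+\cdots+a_d^2)\in\sA
\end{align*}
and, for $n\in\dN_0$,
\begin{align*}
\cN_n(K):=\{a\in\sA:\ \text{there is $C>0$ with $|a|\leq Cw^n$ on $K$}\}.
\end{align*}
These are the spaces of \cite{sch25}. The factor $2$ does not affect them; it is there to make $w\geq2$ on $\hat{\sA}$. Every polynomial of degree at most $2n$ in the generators lies in $\cN_n(K)$, so
\begin{align}\label{exhaust}
\cN_0(K)\subseteq\cN_1(K)\subseteq\cdots\qquad\text{and}\qquad\bigcup_{n\in\dN_0}\cN_n(K)=\sA .
\end{align}

Schm\"udgen's theorem is the equivalence of (i) and (ii) below. Statement (iii) records the form in which we obtain the measure.

\begin{thm}\label{main1}
For a closed subset $K$ of $\hat{\sA}$ the following are equivalent:
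\begin{itemize}
\item[(i)] Every linear functional on $\sA$ has a signed representing measure supported by $K$.
\item[(ii)] $K$ separates the points of $\sA$, and $\dim\cN_n(K)<\infty$ for all $n\in\dN_0$.
\item[(iii)] For every linear functional $L$ on $\sA$ there are at most countably many points $x_k\in K$ and numbers $c_k\in\dR$ such that
\begin{align*}
\sum_k|c_k\,a(x_k)|<\infty\quad\text{and}\quad L(a)=\sum_k c_k\,a(x_k)\quad\text{for all }a\in\sA .
\end{align*}
\end{itemize}
\end{thm}

We prove this in Section \ref{proofmain}. For atomic solutions on particular sets, see \cite{polya}, \cite{ehz} and \cite{didio}.

\section{The case of polynomial algebras}\label{polyn}

Let $d\geq1$ and $\sA=\dR[x_1,\dots,x_d]$, with the coordinates as generators. Then $\hat{\sA}=\dR^d$, and a linear functional amounts to an arbitrary choice of its values on the monomials. A set separates the points of $\sA$ precisely when it is Zariski dense. So Theorem \ref{main1} contains the answer to the question of the Introduction \cite[Theorem 5]{sch25}.

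\begin{thm}\label{main2}
For a closed subset $K$ of $\dR^d$ the following are equivalent:
\begin{itemize}
\item[(i)] Every real family $(s_\alpha)_{\alpha\in\dN_0^d}$ is the moment sequence of a signed measure supported by $K$.
\item[(ii)] $K$ is Zariski dense, and $\dim\cN_n(K)<\infty$ for all $n\in\dN_0$.
\end{itemize}
\end{thm}

As in \cite[Section 3]{sch25}, one recovers the theorems of Boas, P\'olya and Sherman. All three are covered by the next statement.

\begin{cor}
If $K_1,\dots,K_d\subseteq\dR$ are closed and unbounded, then every real family $(s_\alpha)_{\alpha\in\dN_0^d}$ is the moment sequence of a signed measure supported by $K=K_1\times\cdots\times K_d$.
\end{cor}
\begin{proof}
A product of infinite sets is Zariski dense. Suppose that $p\in\cN_n(K)$ has degree greater than $2n$ in $x_j$. Fix the other variables at a point of $\prod_{i\neq j}K_i$ where the leading coefficient with respect to $x_j$ is nonzero. We obtain a polynomial in $x_j$ of degree greater than $2n$ which is $O((1+x_j^2)^n)$ on the unbounded set $K_j$. This is impossible. Hence the elements of $\cN_n(K)$ have degree at most $2n$ in each variable, and Theorem \ref{main2} applies.
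\end{proof}

\section{Preparations for the proof of Theorem \ref{main1}}\label{prep}

The one result we quote is the separation theorem in finite dimensions. Note that the convex set in it need not be closed.

\begin{prop}\label{sep}
Let $V$ be a finite-dimensional real vector space, $B$ a non-empty convex subset of its dual $V^*$, and $\ell\in V^*\setminus B$. Then there is a nonzero $a\in V$ such that $\beta(a)\leq\ell(a)$ for all $\beta\in B$.
\end{prop}
\begin{proof}
Apply \cite[Theorem 11.3]{rockafellar} to $B$ and $\{\ell\}$, and use $V^{**}=V$.
\end{proof}

From now on we abbreviate $\cN_n:=\cN_n(K)$. Let $\cF$ be the real linear span of the point measures $\delta_x$, $x\in K$. For $\nu=\sum_{j=1}^r c_j\delta_{x_j}\in\cF$, written with distinct points $x_j$, we set
\begin{align*}
\nu(a):=\sum_{j=1}^r c_j\,a(x_j)\quad(a\in\sA),\qquad
\|\nu\|_n:=\sum_{j=1}^r|c_j|\,w(x_j)^n\quad(n\in\dN_0).
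\end{align*}

\begin{lem}\label{step}
Assume condition {\rm(ii)} of Theorem \ref{main1}. If a linear functional $\ell$ on $\cN_{n+1}$ vanishes on $\cN_n$, then it is the restriction of some $\nu\in\cF$ with $\|\nu\|_n\leq1$.
\end{lem}
\begin{proof}
The restrictions to $\cN_{n+1}$ of all $\nu\in\cF$ with $\|\nu\|_n\leq1$ form a convex set $B$ containing $0$. Suppose that $\ell\notin B$, and choose a nonzero $a\in\cN_{n+1}$ as in Proposition \ref{sep}. Taking $\nu=\pm w(x)^{-n}\delta_x$ we get
\begin{align}\label{key}
|a(x)|\leq\ell(a)\,w(x)^n\quad\text{for all }x\in K.
\end{align}
Thus $a\in\cN_n$, and therefore $\ell(a)=0$. But now (\ref{key}) says that $a$ vanishes on $K$. So $a=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{proofmain}

\noindent
(ii)$\to$(iii): Let $L$ be a linear functional on $\sA$. We choose $\nu_0,\nu_1,\ldots\in\cF$ such that for all $n\in\dN_0$,
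\begin{align}\label{induction}
\nu_0+\cdots+\nu_n=L\ \text{ on }\cN_n\qquad\text{and}\qquad\|\nu_{n+1}\|_n\leq1 .
\end{align}
The evaluations at points of $K$ span the dual of the finite-dimensional space $\cN_0$, because no nonzero element is annihilated by all of them. This gives $\nu_0$. Given $\nu_0,\dots,\nu_n$, Lemma \ref{step} applied to the restriction of $L-\nu_0-\cdots-\nu_n$ to $\cN_{n+1}$ gives $\nu_{n+1}$.

List the terms of $\nu_0,\nu_1,\dots$ consecutively as $c_k\delta_{x_k}$; a point may occur more than once. Let $a\in\sA$. By (\ref{exhaust}) there are $m$ and $C$ with $|a|\leq Cw^m$ on $K$. Since $w\geq2$, we have $\|\nu_{n+1}\|_m\leq2^{m-n}\|\nu_{n+1}\|_n\leq2^{m-n}$ for $n\geq m$. Hence
\begin{align*}
\sum_k|c_k\,a(x_k)|\leq C\sum_{n=0}^\infty\|\nu_n\|_m<\infty .
\end{align*}
By (\ref{induction}), the partial sums $\nu_0(a)+\cdots+\nu_n(a)$ equal $L(a)$ for all $n\geq m$. So $\sum_k c_k\,a(x_k)=L(a)$.\smallskip

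\noindent
(iii)$\to$(i): Take $\mu_1:=\sum_{c_k>0}c_k\delta_{x_k}$ and $\mu_2:=\sum_{c_k<0}|c_k|\delta_{x_k}$. By (iii), every $a\in\sA$ is integrable for both measures, and $\mu_1-\mu_2$ represents $L$. The case $a=1$ shows that they are finite Borel measures on the closed set $\hat{\sA}\subseteq\dR^d$, hence Radon measures. Their supports lie in $K$ because $K$ is closed.\smallskip

\noindent
(i)$\to$(ii): This easy direction is argued as in \cite{sch25}. If $a$ vanishes on $K$, then (i) gives $L(a)=0$ for every linear functional $L$, so $a=0$. Suppose that some $\cN_n$ contains an infinite linearly independent sequence $f_1,f_2,\dots$. After rescaling, $|f_k|\leq w^n$ on $K$ for all $k$. Choose a linear functional $L$ on $\sA$ with $L(f_k)=k$, and represent it by $\mu_1-\mu_2$ according to (i). Then
\begin{align*}
k=L(f_k)\leq\int w^n\,d(\mu_1+\mu_2)<\infty\quad\text{for all }k\in\dN,
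\end{align*}
which is absurd. Theorem \ref{main1} is proved. $\hfill\Box$

\begin{rem}
In the setting of Theorem \ref{main2}, the construction also gives a measure whose support has no finite cluster point, as in P\'olya's theorem. Assume {\rm(ii)} and put $K^{(n)}:=\{x\in K:|x|\geq n\}$. Removing a bounded set does not change the growth spaces, so $\cN_m(K^{(n)})=\cN_m(K)$ for all $m$. Moreover, $K^{(n)}$ is Zariski dense: if a polynomial $p\neq0$ vanished on it, all multiples of $p$ would lie in the finite-dimensional space $\cN_0(K)$. So we may apply Lemma \ref{step} to $K^{(n)}$ when choosing $\nu_{n+1}$. Each ball then contains only finitely many of the points $x_k$.
\end{rem}

\end{document}
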